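\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Int}{int}

\title{Cabling barbells and twists along Montesinos twins in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gay and Hartman proved that the twists along half-unknotted Montesinos twins generate a subgroup of order at most two in the smooth mapping class group of $S^4$. We give an elementary proof. By general position, such a twist is a product of barbell twists with unlinked cuffs. A cabling relation in the configuration space of points in $\R^3$ shows that all of these are powers of one class, and a half-turn shows that this class is its own inverse. No invariant of loops of embedded circles is needed.
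\end{abstract}

\maketitle

\section{Introduction}

The smooth mapping class group of the $4$--sphere is the group $\pi_0(\Diff^+(S^4))$ of isotopy classes of orientation preserving diffeomorphisms. One way to produce elements of this group is to twist along a $3$--torus, much as one twists along a circle in a surface. Gay~\cite{Gay} showed that the classes arising from loops of $5$--dimensional $1$-- and $2$--handles are generated by twists of the following kind.

\begin{definition}\label{D:Twin}
A \emph{Montesinos twin} in $S^4$ is a pair $W=(R,S)$ of embedded oriented $2$--spheres that meet transversely in exactly two points. It is \emph{half-unknotted} if $R$ or $S$ is unknotted. A regular neighborhood $\nu W$ is bounded by a $3$--torus $S^1_l\times S^1_R\times S^1_S$, where the last two factors are meridians and the first is null-homologous in the complement of $W$~\cite{Montesinos,Gay}. The \emph{twist} $\tau_W\in\pi_0(\Diff^+(S^4))$ is supported in a collar $[-1,1]\times S^1_l\times S^1_R\times S^1_S$ of this torus, where it is a right-handed Dehn twist of $[-1,1]\times S^1_l$ times the identity. We write $\cM_0$ for the subgroup generated by the twists along half-unknotted twins.
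\end{definition}

Our purpose is to give a simpler proof of the main result of~\cite{GH}.

\begin{theorem}[Gay--Hartman]\label{T:Main}
The group $\cM_0$ has order at most two.
\end{theorem}

The original proof rests on Budney and Gabai's computation~\cite{BG} of $\pi_1(\Emb(S^1,S^1\times S^3))$ and on Gay's list of twins $W(i)$ whose twists generate $\cM_0$. It exchanges the two spheres of each $W(i)$ by a pictorial isotopy, and identifies the resulting loop of circles by its Budney--Gabai invariant. Kosanovi\'c~\cite{Kos} recovered the theorem as part of a general calculus of graspers and barbells, using the classification of such loops by the Dax invariant. Gabai and Hartman~\cite{GabaiHartman} recently reproved that the square of the generator is trivial, using $2$--parameter families of Morse functions. The generator has been announced to be nontrivial~\cite{GGH}; we do not address that question.

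The proof below needs no classification of loops, no invariant of them and no list of twins. A barbell consists of two $2$--spheres joined by an arc, and its twist comes from moving one small ball around another in $\R^3$. If the spheres bound disjoint $3$--balls, we puncture these balls wherever the arc crosses them. The motion of one ball around the other is then a motion of one cluster of punctures around another, and this is a sum of motions of single pairs. Each pair contributes either nothing or one fixed class $\theta^{\pm1}$. Finally $\theta=\theta^{-1}$, because the antipodal map of $S^2$ has degree $-1$.

Several ingredients are borrowed, although we prove them in the form we use. The passage from twins to loops of circles is Gay's~\cite{Gay}. Barbells, their words and their relation to double points are due to Budney and Gabai~\cite{BG,BG2}, and descriptions of the barbell twist by families of diffeomorphisms of a punctured $3$--ball appear in~\cite{BG2,KMPW}. That double points account for all the relevant loops is the easy half of the theory of Dax~\cite{Dax}. The bilinearity of barbell twists is known in other forms: see~\cite{KMPW,Liu} for the mapping class group of $\natural^n S^2\times D^2$, and~\cite{GayTheta} for the splitting of spinning spheres. Lemma~\ref{L:Flip} is our version of the symmetry arguments in~\cite{GH} and~\cite[Proposition~5.17]{BG}. Our contribution is to apply bilinearity to both spheres of a barbell at once, and to observe that this replaces the computation with invariants.

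\section{The proof modulo a cabling calculation}

Everything is smooth, and $I=[-1,1]$. Elements of $\Diff_\partial(M)$ agree with the identity to infinite order along $\partial M$. We freely use transversality, isotopy extension, the disk theorem and uniqueness of tubular neighborhoods. Beyond these we need three classical facts.
\begin{itemize}
\item[(A)] For the space $C_n(\R^3)$ of ordered $n$--tuples of distinct points, the degrees of the maps $(p_j-p_i)/|p_j-p_i|$, $i<j$, give an isomorphism $\pi_2(C_n(\R^3))\cong\Z^{\binom n2}$~\cite{FH}.
\item[(B)] Every diffeomorphism of $S^2$ extends over the $3$--ball~\cite{Smale}.
\item[(C)] Every diffeomorphism of $T^3$ is isotopic to a linear one~\cite{Waldhausen}.
\end{itemize}

We begin by setting up barbell twists. Let $B\subset\R^3$ be the ball of radius $4$ about the origin. Let $H=H_1\sqcup\dots\sqcup H_n$ be a union of round balls in $\Int B$, called \emph{holes}. Put $B_H=B\setminus\Int H$, and let $E_H=\Emb(H,\Int B)$, based at the inclusion. Taking $1$--jets at the centers shows that $E_H\simeq C_n(\R^3)\times GL_3(\R)^n$, and $\pi_2(GL_3(\R))=0$. So by (A), \emph{a class $a\in\pi_2(E_H)$ is determined by its degrees} $d_{ij}(a)$, where $d_{ij}$ is the degree of the direction from a point of the $i$th moving hole to a point of the $j$th. Note that $d_{ji}=-d_{ij}$.

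Represent $a$ by embeddings $a_{s,t}$, for $(s,t)\in[0,1]\times I$, equal to the inclusion near the boundary of this square. Extend them to diffeomorphisms $f_{s,t}\in\Diff_\partial(B)$ that are the identity when $s=0$ and when $t$ is near $\pm1$. Then
\begin{equation}\label{E:Isotopy}
\hat f_s(t,v)=(t,f_{s,t}(v))
\end{equation}
is an isotopy of $I\times B$, and $\hat f_1$ is the identity on $I\times H$. The rule $a\mapsto\hat f_1$ is a homomorphism $\pi_2(E_H)\to\pi_0(\Diff_\partial(I\times B_H))$, as it comes from the connecting homomorphism of the fibration $\Diff_\partial(B)\to E_H$. An embedding $e\colon B_H\to S^4$ thickens to an orientation preserving embedding of $I\times B_H$. Extending by the identity, we obtain a homomorphism
\[
e_*\colon\pi_2(E_H)\to\pi_0(\Diff^+(S^4))
\]
that depends only on the isotopy class of $e$.

\begin{definition}\label{D:Barbell}
Let $K=K_1\sqcup K_2$ consist of the unit balls centered at $(-2,0,0)$ and $(2,0,0)$, and let $J$ be the shortest segment from $K_1$ to $K_2$. Let $\omega\in\pi_2(E_K)$ be the class with $d_{12}(\omega)=1$. A \emph{barbell} is an embedding $e\colon B_K\to S^4$. Its \emph{cuffs} are the spheres $e(\partial K_i)$, its \emph{bar} is $e(J)$, and its \emph{twist} is $\beta_e=e_*(\omega)$. The barbell is \emph{unlinked} if its cuffs bound disjoint $3$--balls.
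\end{definition}

The first step is to pass from twins to barbells, by way of loops of circles. Write $S^4=Z\cup(S^2\times D^2)$ with $Z=B^3_+\times S^1$. Surgery on the unknot $S^2\times\{0\}$ gives
\[
Y=Z\cup N=S^3\times S^1,\qquad N=B^3_-\times S^1,
\]
where $B^3_\pm$ are the hemispheres of $S^3$. Let $c\colon S^1\to N$ be the core circle. A loop of embeddings of $N$, based at the inclusion, extends to an ambient isotopy $F_s$ of $Y$, with $F_1$ the identity on $N$. Extending $F_1|_Z$ by the identity over $S^2\times D^2$ defines a homomorphism
\[
\cP\colon\pi_1(\Emb(N,Y))\to\pi_0(\Diff^+(S^4)).
\]

\begin{lemma}\label{L:Twins}
The twist along a half-unknotted twin $W=(R,S)$ lies in the image of $\cP$.
\end{lemma}

\begin{proof}
The argument will apply to any parametrization of the $3$--torus $\partial\nu W$, so we may suppose that the unknotted sphere is $S$. After an ambient isotopy, $S=S^2\times\{0\}$ and $R$ meets $S^2\times D^2$ in two fibers $\{p_\pm\}\times D^2$. Then $A=R\cap Z$ is an annulus, and $\nu W$ is the union of $S^2\times D^2$ with a tubular neighborhood $\nu A\subset Z$.

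The region $V=N\cup\nu A\subset Y$ has the same exterior as $\nu W\subset S^4$. With its corners rounded, it is a tubular neighborhood of the closed surface $A\cup(\gamma\times S^1)$, where $\gamma\subset B^3_-$ is an unknotted arc from $p_-$ to $p_+$. The oriented circles $\{p_\pm\}\times S^1$ represent the same generator of $H_1(Z)$, so they are homologous in $A$ and the surface is a torus. Its normal Euler number vanishes because $H_2(Y)=0$. Hence $V\cong T^2\times D^2$, and the group $T^3$ acts on $V$ and on an outer collar of $V$.

By (C), we may isotope the parametrization of $\partial\nu W=\partial V$ so that the rotations $r_s$ of $S^1_l$, for $s\in\R/\Z$, belong to this action. Let $\lambda$ decrease from $1$ to $0$ as we cross the collar away from $V$. For $s\in[0,1]$, let $F_s$ be $r_s$ on $V$, $r_{s\lambda}$ on the collar, and the identity elsewhere. Then $F_1$ is the identity on $V\supset N$ and is the twist $\tau_W^{\pm1}$ on the collar. Thus $\cP[F_s|_N]=\tau_W^{\pm1}$.
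\end{proof}

\begin{lemma}\label{L:Loops}
Every element of the image of $\cP$ is a product of twists along unlinked barbells and their inverses.
\end{lemma}

\begin{proof}
Restriction to the core is a fibration $\Emb(N,Y)\to\Emb(S^1,Y)$. Its fiber has the homotopy type of the space of maps $S^1\to O(3)$, whose fundamental group is $\Z/2$, generated by a full rotation of $B^3_-$. This rotation extends to a loop of isometries of $Y$, and so does a full rotation of the factor $S^1$. Both therefore lie in the kernel of $\cP$. It follows that the value of $\cP$ on a loop depends only on the homotopy class of its loop of cores $\alpha$, and that we may assume a point of $S^1$ traces out a null-homotopic loop under $\alpha$. Since $\pi_2(Y)=0$, the loop $\alpha$ then bounds a disk in the space of all smooth maps $S^1\to Y$.

In that space, the immersions having one double point, with distinct tangent lines there, form a stratum of codimension $2$. All other non-embeddings have codimension at least $3$. So a generic disk meets the stratum transversely in finitely many points and otherwise consists of embeddings. Hence $\alpha$ is a product of lassos. Each lasso follows a path of embeddings from $c$ to a small circle linking the stratum, goes around this circle, and returns. It suffices to lift each lasso to a loop whose image under $\cP$ is $\beta_e^{\pm1}$, with $e$ unlinked.

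Around the double point choose an oriented chart $I\times B$ that meets the curve only in the two branches $(t,\pm t,0,0)$. We may take the linking circle to be given by displacing the first branch to
\[
(t,\ t,\ \chi(t)\cos2\pi s,\ \chi(t)\sin2\pi s),\qquad s\in[0,1],
\]
where $\chi$ is a small bump function centered at $0$. For each $(s,t)$ the branches give two distinct points of $B$. Their difference $(2t,\chi(t)\cos2\pi s,\chi(t)\sin2\pi s)$ sweeps out the sphere of directions with degree $\pm1$. Change the chart by a $t$--dependent diffeomorphism of $B$ so that, when $s=0$, the two points are the centers of $K_1$ and $K_2$ for every $t$. By (A), the linking circle is now homotopic to the motion of the branches under the isotopy~\eqref{E:Isotopy} for the class $\pm\omega$.

Extend the tail of the lasso to an ambient isotopy $G_u$, $u\in[0,1]$. The lasso is homotopic to the image of the linking circle under $G_1^{-1}$, so we carry the chart back by $G_1^{-1}$. This gives a chart $g\colon I\times B\to Y$ that meets $c$ exactly in the cores of $I\times K$. By uniqueness of tubular neighborhoods of $c$, we may assume that $g^{-1}(N)=I\times K$ and that $g$ sends each $\{t\}\times K_i$ onto a fiber $B^3_-\times\{z\}$.

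Now $g\hat f_sg^{-1}$, extended by the identity, is an ambient isotopy that moves $c$ around a loop homotopic to the lasso, and it ends at the identity on $N$. So it provides a lift of the lasso. By definition, $\cP$ sends this lift to $\beta_e^{\pm1}$, where $e\colon B_K\to Z\subset S^4$ is given by $e(v)=g(0,v)$. The cuffs of $e$ are $S^2\times\{z_1\}$ and $S^2\times\{z_2\}$ with $z_1\ne z_2$, and they bound the disjoint balls $B^3_+\times\{z_i\}$.
\end{proof}

To calculate with an unlinked barbell we include its spanning balls in the data.

\begin{definition}\label{D:Word}
A \emph{ribbon barbell} is an immersion $e\colon B\to S^4$ that embeds $B_K$, embeds $K$, and has $e(\Int J)$ transverse to $e(K)$. Its twist is that of $e|_{B_K}$. Its \emph{word} is read along the bar, by writing $x^{\pm1}$ for each crossing of $e(K_1)$ and $y^{\pm1}$ for each crossing of $e(K_2)$. The exponent is the sign of the crossing, with $K$ oriented as a subset of $\R^3$.
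\end{definition}

Every unlinked barbell is isotopic to one that extends to a ribbon barbell. Indeed, along each cuff the normal field pointing into $e(B_K)$ is homotopic to the normal field pointing out of the spanning ball, since every map $S^2\to S^1$ is null-homotopic. Rotate $e$ about the cuffs until these fields agree, extend $e$ over $K$ by parametrizing the balls using (B), and perturb the bar to be transverse to them. Moreover every word occurs, since we can join two disjoint balls by an arc with any prescribed crossings and then thicken the arc.

The calculation we need is the following.

\begin{proposition}\label{P:Cabling}
All ribbon barbells with word $yx^{-1}$ have the same twist $\theta$, and the twist of every ribbon barbell is a power of $\theta$.
\end{proposition}

The order of $\theta$ is then controlled by a symmetry.

\begin{lemma}\label{L:Flip}
$\theta=\theta^{-1}$.
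\end{lemma}

\begin{proof}
Let $e$ be a ribbon barbell with word $yx^{-1}$, and let $\sigma$ be a rotation of $B$ through $\pi$ that exchanges $K_1$ and $K_2$. Then $d_{12}(\sigma\omega\sigma^{-1})=d_{21}(\omega)=-1$, so
\[
\beta_{e\circ\sigma}=e_*(\sigma\omega\sigma^{-1})=e_*(-\omega)=\theta^{-1}.
\]
On the other hand, $\sigma$ preserves the orientation of $\R^3$ and reverses $J$. So the word of $e\circ\sigma$ is found by inverting $yx^{-1}$, which gives $xy^{-1}$, and then exchanging $x$ and $y$. The result is $yx^{-1}$ again, and hence $\beta_{e\circ\sigma}=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Lemmas~\ref{L:Twins} and~\ref{L:Loops}, $\cM_0$ lies in the subgroup generated by the twists along unlinked barbells. This subgroup is generated by $\theta$, by Proposition~\ref{P:Cabling}, and $\theta^2=1$ by Lemma~\ref{L:Flip}.
\end{proof}

It remains to prove Proposition~\ref{P:Cabling}.

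\section{Calculating the twist of a ribbon barbell}

The ball $B$ can be shrunk into any neighborhood of $K\cup J$ by an isotopy of embeddings $B\to B$ that is fixed near $K\cup J$. We refer to precomposing $e$ with such a shrinking as \emph{thinning}. It changes neither the word nor the twist.

\begin{lemma}\label{L:Words}
The twist of a ribbon barbell depends only on its word $w$, so we may denote it by $\beta(w)$. It is unchanged if we cancel adjacent inverse letters of $w$, delete an initial $x^{\pm1}$, or delete a final $y^{\pm1}$.
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be ribbon barbells whose words are equal in the free group on $x$ and $y$. By the disk theorem, we may assume that $e=e'$ near $K$. The complement of the cuffs has fundamental group freely generated by the two meridians, and the class of a path is read off from its crossings with the two balls. So the bars are homotopic in this complement, relative to neighborhoods of their ends. A generic homotopy of arcs in a $4$--manifold is an isotopy. After isotoping $e'|_{B_K}$, we may therefore assume that $e=e'$ near $\partial K$ and on $J$.

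The derivatives of $e$ and $e'$ perpendicular to $J$ give two fields of $2$--frames in the rank $3$ normal bundle of the bar, agreeing near its ends. Since $\pi_1(SO(3))=\Z/2$, such fields fall into two homotopy classes, which differ by a full turn. We can insert a full turn by precomposing $e'$ with the diffeomorphism of $B_K$ that rotates the planes perpendicular to $J$ about the line through $J$, by an angle rising from $0$ to $2\pi$ along $J$. This diffeomorphism is isotopic to the identity, as we see by scaling the angle down to zero. So we may assume that the two fields are homotopic. By uniqueness of tubular neighborhoods we can then arrange that $e=e'$ near $\partial K\cup J$, and after thinning they agree on $B_K$. Thus $\beta_e=\beta_{e'}$.

Finally, rotate the normal disks of the first cuff through $\pm2\pi$, tapering the rotation off within a thin tubular neighborhood. This is an isotopy of $e|_{B_K}$ that restores $e$ near $\partial K$ and multiplies the word on the left by $x^{\pm1}$. At the second cuff, the same move multiplies the word on the right by $y^{\pm1}$.
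\end{proof}

\begin{lemma}[Cabling]\label{L:Cabling}
For every word $w$,
\[
\beta(w)=\prod_{(i,j)}\beta(w_{ij}).
\]
Here $i$ runs over the positions of letters $x^{\pm1}$ in $w$, $j$ runs over the positions of letters $y^{\pm1}$, and $w_{ij}$ is the word formed by these two letters in the order in which they occur in $w$.
\end{lemma}

\begin{proof}
Let $e$ be a ribbon barbell with word $w$. For each letter of $w$, choose a small hole $H_i\subset\Int K$ centered at the point whose image is the corresponding crossing. The immersion $e$ is injective on the compact set $(K\setminus\Int H)\cup J$, so it embeds a neighborhood of that set. After thinning, it embeds $B_H$. We therefore have a homomorphism $e_*\colon\pi_2(E_H)\to\pi_0(\Diff^+(S^4))$, and we will obtain the formula from a relation in $\pi_2(E_H)$.

Restricting embeddings of $K$ to $H$ turns $\omega$ into a class $\omega'\in\pi_2(E_H)$. The same diffeomorphisms $f_{s,t}$ serve for both classes, so $e_*(\omega')=\beta(w)$. Call $(i,j)$ \emph{mixed} if $H_i\subset K_1$ and $H_j\subset K_2$. For a mixed pair, $d_{ij}(\omega')=d_{12}(\omega)=1$. If $H_i$ and $H_j$ lie in the same ball $K_k$, then $d_{ij}(\omega')=0$, because $\pi_2(\Emb(K_k,\Int B))=0$.

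Given a mixed pair, prolong $J$ inside $K$ to an arc $J_{ij}$ from $\partial H_i$ to $\partial H_j$ that otherwise avoids $H$. Choose an orientation preserving embedding $\iota\colon B\to\Int B$ that misses the other holes and carries $K_1$, $J$ and $K_2$ onto $H_i$, $J_{ij}$ and $H_j$. Then $e\circ\iota$ is a ribbon barbell. Its bar crosses its balls $e(H_i)$ and $e(H_j)$ once each, just where the original bar did, so its word is $w_{ij}$.

Transplant $\omega$ by $\iota$, keeping the other holes still. This gives a class $\omega_{ij}\in\pi_2(E_H)$ with $e_*(\omega_{ij})=\beta_{e\circ\iota}=\beta(w_{ij})$. Since $\iota$ is isotopic to the inclusion $B\subset\R^3$, we have $d_{ij}(\omega_{ij})=1$. The degree of $\omega_{ij}$ for every other pair of holes is zero, because all the motion takes place in the ball $\iota(B)$, which misses the stationary holes. Classes are determined by their degrees, so
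\[
\omega'=\sum_{(i,j)\text{ mixed}}\omega_{ij}.
\]
Applying $e_*$ gives the formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Cabling}]
By Lemma~\ref{L:Words}, $\theta=\beta(yx^{-1})$ is well defined. By Lemma~\ref{L:Cabling}, it suffices to show that $\beta(x^\delta y^\epsilon)$ and $\beta(y^\epsilon x^\delta)$ are powers of $\theta$ for all $\delta,\epsilon\in\{\pm1\}$.

Lemma~\ref{L:Cabling} shows that the empty word has trivial twist. The moves of Lemma~\ref{L:Words} reduce each of $x^\delta y^\epsilon$, $y^\epsilon xx^{-1}$ and $yy^{-1}x^\delta$ to the empty word. Hence $\beta(x^\delta y^\epsilon)=1$, and Lemma~\ref{L:Cabling} applied to the other two words gives
\[
\beta(y^\epsilon x)\,\beta(y^\epsilon x^{-1})=1,\qquad
\beta(yx^\delta)\,\beta(y^{-1}x^\delta)=1.
\]
Therefore $\beta(y^\epsilon x^\delta)=\theta^{-\epsilon\delta}$.
\end{proof}

Together with Lemma~\ref{L:Flip}, this calculation gives the closed formula $\beta(w)=\theta^{\,n(w)}$, where $n(w)\in\Z/2$ counts the pairs of letters of $w$ in which a $y^{\pm1}$ comes before an $x^{\pm1}$.

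\end{document}
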